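\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Besov spaces up to changes of variables]{A classification of anisotropic Besov spaces up to changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheshmavar and F\"uhr determined when two expansive matrices induce the same anisotropic Besov spaces. We determine when the spaces agree after a measurable, volume preserving change of variables, possibly between different dimensions. The answer is given for every individual homogeneous or inhomogeneous space with $\alpha\in\R$ and $0<p,q\le\infty$. A complete invariant consists of those Jordan blocks of a normalized logarithm of the matrix whose eigenvalues do not exceed an explicit threshold. For $\alpha>(1/p-1)_+$ the threshold is $\alpha\max(1,p)$, and neither weights nor volume distortion produce further equivalences. We also find all volume preserving maps that carry one full scale onto another. For the identity map, this gives back the classification of Cheshmavar and F\"uhr.
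\end{abstract}
\maketitle

\section{Introduction}

A real matrix $A$ is called expansive if its spectrum lies outside the closed unit disc. Bownik \cite{Bow05} attached to each such matrix the Besov spaces $\dot B^\alpha_{p,q}(A)$ and $B^\alpha_{p,q}(A)$. How much of $A$ can be recovered from them? Building on Bownik's work on Hardy spaces \cite{Bow03}, Cheshmavar and F\"uhr \cite{CF} proved that the homogeneous scales correspond bijectively to the matrices $2^X$, where $X$ has positive eigenvalues and trace one. They also gave a block triangular criterion for equality of the inhomogeneous scales. We call $X$ the generator of $A$. Analogous theorems for Triebel--Lizorkin spaces were obtained in \cite{KVV,VV}; see \cite{BV} for a survey. Bownik and Wang \cite[Section 4]{BW} allowed linear changes of coordinates, and found that the Jordan normal form of $X$ is then the complete invariant.

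Nonlinear changes of variables in Besov spaces have been studied by Vodop'yanov \cite{Vod}, Bourdaud and Sickel \cite{BS}, Bourdon and Pajot \cite{BP}, and Koch, Koskela, Saksman and Soto \cite{KKSS}, among others. A typical result says that, for suitable parameters, a homeomorphism preserving the space is bi-Lipschitz or quasisymmetric. Where such a result applies, a theorem of Xie \cite{Xie} on quasisymmetric maps recovers the Jordan normal form of $X$. In general, however, a map that preserves a Besov space need not even be continuous.

In this paper we admit measurable changes of variables and treat all parameters. Put $\alpha_p=(1/p-1)_+$, and let $p'$ be the conjugate exponent, with $p'=\infty$ for $p\le1$. Define
\begin{equation}\label{eq:sigma}
\sigma=\sigma(\alpha,p)=\begin{cases}
\alpha\max(1,p),&\alpha>\alpha_p,\\
(\alpha_p-\alpha)\,p',&\alpha<\alpha_p,\\
0,&\alpha=\alpha_p,\ p\in(1,\infty),\\
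\infty,&\alpha=\alpha_p,\ p\notin(1,\infty).
\end{cases}
\end{equation}
Our main result, Theorem \ref{thm:main}, states that \emph{a volume preserving change of variables turns $B^\alpha_{p,q}(B)$ into $B^\alpha_{p,q}(A)$ if and only if the generators of $A$ and $B$ have the same Jordan blocks for all eigenvalues $\le\sigma$.} The same criterion holds for the homogeneous spaces. For $\alpha>\alpha_p$ it also decides whether the inhomogeneous spaces are related by an operator $f\mapsto w\cdot(f\circ\Phi)$, with an arbitrary weight $w$ and no bound on the volume distortion of $\Phi$. Thus, as the smoothness increases from $\alpha_p$, the Jordan blocks become invariants in the order of their eigenvalues. Below the first eigenvalue not even the dimension is an invariant.

Theorem \ref{thm:scale} complements this by describing all volume preserving maps that transform an entire scale. The two criteria of \cite{CF} are the case of the identity map.

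\subsection{Overview of the paper}
Sections \ref{sec:besov} and \ref{sec:changes} contain the definitions and first estimates. There we test a change of variables on characters, an idea that goes back to Beurling and Helson \cite{BH}.

Sufficiency of the criterion is proved in Section \ref{sec:digits}. We use the classical device of interleaving digits, adapted to Jordan blocks. The principle that spaces of small smoothness see only the tree of cubes is familiar from Haar expansions \cite{TrHaar}.

Necessity occupies Sections \ref{sec:tangent} and \ref{sec:limit}. Since our maps have no derivatives, we magnify them at a random point and a random scale. The limit is a self-similar random field with stationary increments, in the spirit of Falconer's tangent fields \cite{Fal}. Below the threshold, suitable components of this field are linear and intertwine the generators. The model for this step is the degeneracy of integrable self-similar processes of exponent at least one; compare Vervaat \cite{Ver}. Section \ref{sec:limit} deals with an eigenvalue lying exactly on the threshold, and with the spaces $B^0_{\infty,q}$. Both cases use test functions of logarithmic type, as in Reimann's work on BMO \cite{Rei}.

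Section \ref{sec:main} assembles the theorems, and ends with examples and a procedure for checking the criterion.

\section{Anisotropic Besov spaces and their generators}\label{sec:besov}

We write $|E|$ for Lebesgue measure, $\Delta_hf=f(\cdot+h)-f$, and $r^X=\exp((\ln r)X)$. The following result is our starting point.

\begin{theorem}[\cite{CF}]
For every expansive matrix $A$ there is a unique real matrix $X$, with positive eigenvalues and trace one, such that $A$ and $2^X$ have equivalent homogeneous quasi-norms. For every $c>1$, the matrices $A$ and $c^X$ induce the same homogeneous and inhomogeneous Besov spaces.
\end{theorem}

Throughout, $A$ and $B$ are expansive matrices on $\R^d$ and $\R^{d'}$, with {\bf generators} $X$ and $Y$. The generalized eigenspaces of $X$ and $Y$ are denoted by $V_a$ and $W_b$, and $\pi_b$ is the spectral projection onto $W_b$. Symbols such as $V_{\le a}$ and $W_{<a}$ stand for the corresponding sums. Notation introduced for $X$ is also used for $Y$.

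After a linear change of coordinates of determinant one, we may assume that $r\mapsto|r^Xx|$ is strictly increasing for $x\ne0$; for this, use a multiple of the quadratic form $\int_0^1|s^Xx|^2\,ds/s$. Define $\rho(x)$ by $|\rho(x)^{-X}x|=1$, and put $\rho(0)=0$. Then $\rho(r^Xx)=r\rho(x)$ and
\[
\rho(x+y+z)\le C_0\max(\rho(x),\rho(y),\rho(z)).
\]
The $\rho$-balls are $\BB_r(x)=x+r^X\BB$, where $\BB$ is the closed euclidean unit ball. They have measure $r|\BB|$, and the maximal theorem and Lebesgue's differentiation theorem hold for them. We write $\BB_r=\BB_r(0)$.

Fix a Schwartz function $\varphi$ such that $\widehat\varphi$ has compact support and equals one near zero. Put $S_jf=f*3^j\varphi(3^{jX}\cdot)$ and $P_j=S_j-S_{j-1}$.

\begin{definition}
For $\alpha\in\R$ and $0<p,q\le\infty$, the {\bf homogeneous Besov quasi-norm} is
\[
\|f\|_{\dot B^\alpha_{p,q}(A)}=\big\|(3^{j\alpha}\|P_jf\|_p)_{j\in\Z}\big\|_{\ell^q}.
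\]
The {\bf inhomogeneous} one is obtained by taking $j\ge0$ and replacing $P_0$ with $S_0$.
\end{definition}

Both quasi-norms are lower semicontinuous under convergence in $\mathcal S'$; we call this the Fatou property. Moreover, uniformly in $r>0$,
\[
\|f(r^{-X}\cdot)\|_{\dot B^\alpha_{p,q}}\asymp r^{1/p-\alpha}\|f\|_{\dot B^\alpha_{p,q}}.
\]

We write $u\in\Sigma_j$ if $\widehat u$ is supported in $3^{jX^T}K$, for a compact set $K$ independent of $j$. The standard inequalities for band-limited functions \cite[Sections 1.3--1.5]{Tr} take the following form after rescaling. Let $u\in\Sigma_j\cap L^p$, fix $N_0>d/p$, and put $u^*(x)=\sup_y(1+|y|)^{-N_0}|u(x+3^{-jX}y)|$. Then $u$ is bounded, and
\begin{gather}
\|u^*\|_p\lesssim\|u\|_p,\qquad
|\partial_y^\nu[u(x+3^{-jX}y)]|\lesssim u^*(x)(1+|y|)^{N_0},\label{eq:peetre}\\
\|u\|_{\max(1,p)}\lesssim3^{j\alpha_p}\|u\|_p,\qquad
\|S_iu\|_p\lesssim3^{(j-i)_+\alpha_p}\|u\|_p.\label{eq:nik}
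\end{gather}
We record some routine consequences.

\begin{lemma}\label{lem:basic}
Let $\alpha>\alpha_p$, and write $\|\cdot\|=\|\cdot\|_{B^\alpha_{p,q}}$.
\begin{enumerate}
\item[(a)] If $u_j\in\Sigma_j$, then $\|\sum_{j\ge0}u_j\|\lesssim\|(3^{j\alpha}\|u_j\|_p)_j\|_{\ell^q}$.
\item[(b)] We have $\|Mf\|\lesssim\|M\|_{B^\alpha_{\infty,q}}\|f\|$. For $p\ge1$ we also have
$\|Mf\|\lesssim\|M\|_\infty\|f\|+\|M\|_{B^\alpha_{\infty,q}}\|f\|_p$.
\item[(c)] Let $V$ be $X$-invariant, and let $N\in\mathbb N$ satisfy $Na>\alpha$ for all eigenvalues $a$ of $X|_V$. For fixed $C$, put $\omega_j=\sup\{\|\Delta_h^Nf\|_p:h\in V\cap\BB_{C3^{-j}}\}$. Then $\|(3^{j\alpha}\omega_j)_{j\ge0}\|_{\ell^q}\lesssim\|f\|$.
\item[(d)] For $f\in L^1+L^\infty$ we have $\|f\|\asymp\|f\|_p+\|f\|_{\dot B^\alpha_{p,q}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:nik}, because $P_iu_j=0$ for $i>j+C$. The series converges in $L^p\cap L^{\max(1,p)}$. For (b), apply (a) to
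\[
Mf=S_0M\,S_0f+\sum_{j\ge1}(P_jM\,S_jf+S_{j-1}M\,P_jf).
\]
For $h$ as in (c) and $u\in\Sigma_i$, \eqref{eq:peetre} gives $\|\Delta_h^Nu\|_p\lesssim\min(1,3^{(i-j)\beta})\|u\|_p$ with some $\beta>\alpha$, and we sum over the pieces of $f$. For (d), use $f=S_0f+\sum_{j\ge1}P_jf$, and the bound $\|P_if\|_p\lesssim3^{-i\alpha_p}\|f\|$ for $i\le0$.
\end{proof}

\section{Changes of variables}\label{sec:changes}

\begin{definition}
A {\bf change of variables} is a Borel map $\Phi:\R^d\to\R^{d'}$ that restricts to a bijection between two conull Borel sets, such that $\Phi$ and $\Phi^{-1}$ preserve null sets. It is {\bf volume preserving} if $|\Phi^{-1}(E)|=|E|$ for all Borel sets $E$. A volume preserving $\Phi$ {\bf transports} $B^\alpha_{p,q}$ if
\[
\|f\circ\Phi\|_{B^\alpha_{p,q}(A)}\asymp\|f\|_{B^\alpha_{p,q}(B)}\qquad(f\in L^2(\R^{d'})),
\]
infinite values being allowed. Transport of $\dot B^\alpha_{p,q}$ is defined in the same way.
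\end{definition}

Testing on $L^2$ avoids composing distributions with measurable maps. For the identity map, transport amounts to equality of the two spaces, by truncation in space and frequency and the closed graph theorem.

If $\Phi$ is volume preserving, then $Uf=f\circ\Phi$ is unitary on $L^2$. Since $P_iUf=\sum_jP_iUP_jf$, transport follows if $U$ and $U^{-1}$ both satisfy
\begin{equation}\label{eq:ad}
3^{i\alpha}\|P_iUP_jf\|_p\lesssim3^{-\epsilon|i-j|}\,3^{j\alpha}\|P_jf\|_p
\end{equation}
for some $\epsilon>0$. In the inhomogeneous case, $i,j\ge0$ and $P_0$ is read as $S_0$.

\begin{lemma}\label{lem:reduce}
Suppose that $\Phi$ transports $B^\alpha_{p,q}$ or $\dot B^\alpha_{p,q}$.
\begin{enumerate}
\item[(a)] If $\alpha>\alpha_p$, then $f\mapsto f\circ\Phi$ maps $B^\alpha_{p,q}(B)$ onto $B^\alpha_{p,q}(A)$.
\item[(b)] $\Phi$ transports $B^{\alpha_p-\alpha}_{p',q'}$ or $\dot B^{\alpha_p-\alpha}_{p',q'}$, respectively.
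\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{lem:basic}(d), $\Phi$ transports $B^\alpha_{p,q}$ in either case. Let $f\in B^\alpha_{p,q}(B)$, and let $\phi\in C_c^\infty$ equal one near zero. The functions $\phi(\cdot/n)S_nf\in L^2$ are bounded in $B^\alpha_{p,q}(B)$. They converge to $f$ in $L^{\max(1,p)}$, or boundedly and pointwise if $p=\infty$. The Fatou property gives $f\circ\Phi\in B^\alpha_{p,q}(A)$. The same applies to $\Phi^{-1}$.

(b) As $U$ is unitary, it suffices to show, for $g\in L^2$ and for either type of quasi-norm, that
\[
\|g\|_{B^{\alpha_p-\alpha}_{p',q'}}\asymp\sup\{|\langle f,g\rangle|:f\in L^2,\ \|f\|_{B^\alpha_{p,q}}\le1\}.
\]
The upper bound for the supremum follows from $\langle f,g\rangle=\sum_{|i-j|\le C}\langle P_if,P_jg\rangle$, H\"older's inequality and \eqref{eq:nik}. For the lower bound, use finite sums $f=\sum c_jP_j^*f_j$. Here $f_j\in L^2$ is a unit vector of $L^p$ that nearly norms $P_jg$ if $p\ge1$, and a Dirac mass that nearly norms $P_jg$ if $p<1$. Then $\|f\|_{B^\alpha_{p,q}}\lesssim\|(3^{j(\alpha-\alpha_p)}c_j)\|_{\ell^q}$, and we optimize over the $c_j$.
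\end{proof}

We say that $\Phi$ has {\bf property (W)} for $(\alpha,p,q)$ if $\alpha>\alpha_p$ and, for some measurable function $w$, the operator $Tf=w\cdot(f\circ\Phi)$ maps $B^\alpha_{p,q}(B)$ onto $B^\alpha_{p,q}(A)$. In that case $w\ne0$ almost everywhere, so $\Phi^{-1}$ has property (W) too. Convergent sequences in these spaces have almost everywhere convergent subsequences. Hence $T$ and $T^{-1}$ are bounded, by the closed graph theorem. Since $(M\circ\Phi)g=T(M\,T^{-1}g)$, Lemma \ref{lem:basic}(b) gives
\begin{equation}\label{eq:mult}
\|(M\circ\Phi)g\|_{B^\alpha_{p,q}(A)}\lesssim\|M\|_{B^\alpha_{\infty,q}(B)}\|g\|_{B^\alpha_{p,q}(A)}.
\end{equation}
We shall often use the elementary relation
\begin{equation}\label{eq:avg}
\int_{|\xi|\le1}|e^{i\xi\cdot z}-1|^s\,d\xi\asymp\min(1,|z|)^s\qquad(0<s<\infty).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\Phi$ have property (W). Put $\kappa=\alpha p$ if $p<\infty$, and $\kappa=2$ if $p=\infty$. Then, for every bounded set $K$,
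\begin{equation}\label{eq:tail}
|\{x\in K:\rho(\Delta_h\Phi(x))>s\}|\le C_K(\rho(h)/s)^\kappa\qquad(h\in\R^d,\ 0<s\le1).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\rho(h)\le s$. Take $g\in C_c^\infty$ with $g=1$ on $K+\BB$, and put $f=g\exp(i\xi\cdot s^{-Y}\Phi)$, where $|\xi|\le1$. By \eqref{eq:mult}, $\|f\|_{B^\alpha_{p,q}}\lesssim s^{-\alpha}$. Choose $0<\theta<\min(1,p)$ so that $\theta\alpha$ is smaller than all eigenvalues of $X$. Since $\|P_jf\|_{p/\theta}\lesssim\|P_jf\|_p^\theta\|f\|_\infty^{1-\theta}$, the norm of $f$ in $B^{\theta\alpha}_{p/\theta,\infty}$ is $O(s^{-\theta\alpha})$. Lemma \ref{lem:basic}(c) yields
\[
\|\Delta_hf\|_{p/\theta}\lesssim(\rho(h)/s)^{\theta\alpha}.
\]
Raise this to the power $\kappa/(\theta\alpha)$, integrate in $\xi$, and use \eqref{eq:avg}.
\end{proof}

\section{Changes of variables from digit expansions}\label{sec:digits}

Let $\Omega$ be the set of sequences $(\varepsilon_k)\in\{-1,0,1\}^{\Z}$ that vanish for all sufficiently negative $k$. We give measure $3^{-n}$ to each cylinder obtained by prescribing $\varepsilon_k$ for $k\le n$. The balanced ternary expansion $\sum3^{-k}\varepsilon_k$ identifies $\Omega$ with $\R$, up to null sets.

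\begin{lemma}\label{lem:digits}
Let $X_1$ be a real $n\times n$ matrix of trace $\tau$, all of whose eigenvalues are real and larger than $\gamma>0$. There is a measure preserving bijection $\Gamma:\Omega\to\R^n$, modulo null sets, with the following property. Call $Q$ a \emph{cell of level $j\in\Z$} if it is the image of a cylinder prescribing $\varepsilon_k$ for $k\le\tau j$. Then the sets $3^{jX_1}Q$ have uniformly bounded diameters, and
\begin{equation}\label{eq:bdry}
|Q\setminus(Q-3^{-iX_1}y)|\lesssim(1+|y|)\,3^{(j-i)\gamma}|Q|\qquad(i\in\Z,\ y\in\R^n).
\end{equation}
\end{lemma}
\begin{proof}
First let $X_1$ be a single upper triangular block of size $m$ with eigenvalue $a$. Then $3^{X_1/a}=3J$ with $J$ unipotent. Expand $t\in\R^m$ as $\sum3^{-k}d_k$, with $d_k\in\{-1,0,1\}^m$, and put $x=\sum(3J)^{-k}d_k$. In coordinates,
\[
x_i=t_i+\sum_{l>i}g_{il}(t_l),\qquad g_{il}(t_l)=\sum_k3^{-k}(J^{-k})_{il}\,d_{k,l}.
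\]
By this triangular form, $t\mapsto x$ is a volume preserving bijection. Let $I=[-1/2,1/2]$, and let $D$ be the bounded set which is the image of $I^m$. We claim that for every $\theta\in(0,1)$,
\begin{equation}\label{eq:tile}
|D\setminus(D-h)|\lesssim|h|^{\theta^m}\qquad(|h|\le1).
\end{equation}

If $t$ is uniform in $I$ and $s$ is fixed, the $k$th digits of $t$ and $t+s$ differ with probability at most $3^k|s|$. Hence
\[
\EE\min(1,|\Delta_sg_{il}(t)|)\lesssim\min(1,|s|)+\sum_{k\ge1}k^m3^{-k}\min(1,3^k|s|)\lesssim\min(1,|s|)^\theta.
\]
Now let $t$ be uniform in $I^m$, and let $t+s$ be the preimage of $x+h$. Then $s_i=h_i-\sum_{l>i}\Delta_{s_l}g_{il}(t_l)$, so $s_i$ depends only on $t_{i+1},\dots,t_m$. Downward induction and Jensen's inequality give $\EE\min(1,|s_i|)\lesssim|h|^{\theta^{m-i}}$. This expectation equals $\PP(t_i+s_i\notin I)$, which proves \eqref{eq:tile}.

Prescribing $d_k$ for $k\le l$ produces a translate of $3^{-(l/a)X_1}D$. If $l=aj+O(1)$, these sets satisfy both asserted estimates. Indeed, for $i\ge j$ and $|y|\le1$, \eqref{eq:bdry} follows from \eqref{eq:tile} with $\theta$ close to one. General $y$ are handled by subadditivity, and the case $i<j$ is trivial.

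For several blocks, carry out this construction in each of them. In a block with eigenvalue $a$, assign the time $k/a$ to the entries of $d_k$. Enumerate all digit positions by $\Z$ in order of time, so that exactly those of time $\le0$ receive an index $\le0$. This defines $\Gamma$. The positions of time $\le j$ are those of index at most $\tau j+O(1)$. So a cell of level $j$ is contained in one product of sets as in the preceding paragraph, and is a union of boundedly many such products. Both estimates follow.
\end{proof}

\begin{lemma}\label{lem:suff}
If $X|_{V_{\le\sigma}}$ and $Y|_{W_{\le\sigma}}$ are similar, then some volume preserving change of variables transports both $B^\alpha_{p,q}$ and $\dot B^\alpha_{p,q}$.
\end{lemma}
\begin{proof}
In suitable linear coordinates, $X=X_0\oplus X_1$ and $Y=X_0\oplus Y_1$, where $X_1$ and $Y_1$ have equal traces and all their eigenvalues exceed $\sigma$. If these two blocks are absent, we are done. Otherwise choose $\sigma<\gamma<\gamma'$ below all their eigenvalues. By \eqref{eq:sigma},
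\begin{equation}\label{eq:range}
\alpha_p<\alpha<\gamma\ \text{ if }p\le1,\qquad-\gamma/p'<\alpha<\gamma/p\ \text{ if }p>1.
\end{equation}
Put $\Phi(x_0,x_1)=(x_0,\Gamma_{Y_1}\Gamma_{X_1}^{-1}x_1)$. In the second variable, $\Phi$ maps cells onto cells of the same level.

Let $\beta=\gamma/\max(1,p)$, let $u\in\Sigma_j\cap L^p(\R^{d'})$, and put $F=u\circ\Phi$. We claim that
\begin{equation}\label{eq:two}
\begin{aligned}
\|P_iF\|_p&\lesssim3^{(j-i)\beta}\|u\|_p&&(i\ge j),\\
\|S_iF\|_p&\lesssim3^{(j-i)\alpha_p}\|u\|_p&&(i\le j).
\end{aligned}
\end{equation}
This is trivial for $p=\infty$, so let $p<\infty$. For $l\ge j$, define $u_l$ by freezing the second variable of $u$ at one point in each cell of level $l$. By \eqref{eq:peetre}, $\|u-u_l\|_p\lesssim3^{(j-l)\gamma'}\|u\|_p$. Let $h=(0,3^{-iX_1}y)$. If a function $H$ is constant in $x_1$ on the cells of level $l$, then \eqref{eq:bdry} and the trivial bound give
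\[
\|\Delta_hH\|_p\lesssim(1+|y|)3^{(l-i)\beta}\|H\|_p.
\]
Apply this to the terms of $F=u_j\circ\Phi+\sum_{l>j}(u_l-u_{l-1})\circ\Phi$. As $\beta<\gamma'$, we obtain
\begin{equation}\label{eq:modulus}
\|\Delta_hF\|_p\lesssim(1+|y|)3^{(j-i)\beta}\|u\|_p.
\end{equation}

Choose a band-limited Schwartz function $\Theta$ of $x_1\in\R^n$ whose integer translates sum to one. For $i\ge j$ and $z\in[0,1]^n$, put
\[
F_{i,z}(x_0,x_1)=\sum_{k\in\Z^n}F\big(x_0,3^{-iX_1}(z+k)\big)\,\Theta(3^{iX_1}x_1-z-k).
\]
Since $F$ is already band-limited in $x_0$, we have $F_{i,z}\in\Sigma_i$. Also
\[
\int_{[0,1]^n}\|F-F_{i,z}\|_p^p\,dz\lesssim\int_{\R^n}\|\Delta_{(0,3^{-iX_1}y)}F\|_p^p\,|\Theta(-y)|^{\min(1,p)}\,dy.
\]
By \eqref{eq:modulus}, some $F_i=F_{i,z}$ satisfies $\|F-F_i\|_p\lesssim3^{(j-i)\beta}\|u\|_p$. Now apply \eqref{eq:nik} to $F=F_j+\sum_{l>j}(F_l-F_{l-1})$. Since $\beta>\alpha_p$, this proves \eqref{eq:two}.

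For $p\le1$, \eqref{eq:two} and \eqref{eq:range} give \eqref{eq:ad}. For $p>1$, apply the first line of \eqref{eq:two} also to $\Phi^{-1}$ and $p'$, and take adjoints. This gives $\|S_iUP_j\|_{L^p\to L^p}\lesssim3^{(i-j)\gamma/p'}$ for $i\le j$. Since $P_j=\sum_{|k|\le C}P_{j+k}P_j$, we again obtain \eqref{eq:ad}. The argument is symmetric in $\Phi$ and $\Phi^{-1}$.
\end{proof}

\section{Tangent fields and Jordan normal forms}\label{sec:tangent}

Let $\Phi$ be a change of variables satisfying \eqref{eq:tail} for some $\kappa>0$. Its magnifications are
\[
\Phi_{x,r}(h)=r^{-Y}\big(\Phi(x+r^Xh)-\Phi(x)\big).
\]
Every set of positive measure contains a bounded set $G$ of positive measure such that $|G\cap\Phi^{-1}(E)|\le C|E|$ for all $E$; to find one, truncate the density of the image measure. Fix such a $G$. Choose $x\in G$ and $u\in[0,n]$ uniformly and independently, and put $r=3^{-u}$ and $Z_n=\Phi_{x,r}$.

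\begin{lemma}\label{lem:field}
Along a subsequence, all finite-dimensional distributions of $Z_n$ converge to those of a jointly measurable random field $Z$, with $Z(0)=0$, such that:
\begin{enumerate}
\item[(Z1)] $Z(y+\cdot)-Z(y)$ has the law of $Z$, for every $y\in\R^d$;
\item[(Z2)] $Z^s=s^{-Y}Z(s^X\cdot)$ has the law of $Z$, for every $s>0$;
\item[(Z3)] $\PP(\rho(Z(h))>t)\lesssim(\rho(h)/t)^\kappa$;
\item[(Z4)] almost surely, $|Z^{-1}(E)|\le C|E|$ for all Borel sets $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $r\to0$ in probability, \eqref{eq:tail} gives
\[
\limsup_n\PP\big(\rho(Z_n(h)-Z_n(k))>t\big)\lesssim(\rho(h-k)/t)^\kappa.
\]
A diagonal argument gives convergence in law on a countable dense set of arguments, and the same estimate extends it to all arguments. The limit satisfies (Z3) and is continuous in probability, so it has a jointly measurable version. Replacing $(x,r)$ by $(x+r^Xy,r)$ or by $(x,sr)$ changes its law by $o(1)$ in total variation. This proves (Z1) and (Z2).

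For an open set $O$, the set of all $h$ with $x+r^Xh\in G$ and $Z_n(h)\in O$ has measure at most $C|O|$. For fixed $h$, the first condition holds with probability tending to one. Fatou's lemma therefore gives, for bounded $K$,
\[
\EE|K\cap Z^{-1}(O)|^m=\int_{K^m}\PP\big(Z(h_1),\dots,Z(h_m)\in O\big)\,dh\le(C|O|)^m.
\]
Letting $m\to\infty$ shows that $|Z^{-1}(O)|\le C|O|$ almost surely. This holds simultaneously for all finite unions of rational open boxes, and (Z4) follows.
\end{proof}

\begin{definition}
We call $Z$ a {\bf tangent field} of $\Phi$. It is {\bf regular at $a$} if
\[
\lim_{t\to\infty}t^a\,\PP(\rho(Z(v))>t)=0\qquad\text{for all }v\in V_a.
\]
\end{definition}

By (Z3), regularity is automatic for $a<\kappa$.

\begin{remark}\label{rem:poly}
A random polynomial whose values all have the same law is almost surely constant, since otherwise it would tend to infinity with positive probability. Similarly, let $L$ be a random linear map, defined on an $X$-invariant subspace, such that the law of $s^{-Y}Ls^X$ does not depend on $s$. Each block of $s^{-Y}Ls^X$ is a power $s^{a-b}$ times a polynomial in $\ln s$. Unless it is constant, it tends to infinity as $s\to0$ or as $s\to\infty$. Hence $LX=YL$ almost surely.
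\end{remark}

\begin{lemma}\label{lem:linear}
If $Z$ is regular at $a$, there is a random linear map $L_a:V_a\to W_a$ with $L_aX=YL_a$ such that, for all $y\in\R^d$ and $v\in V_a$,
\[
Z(y+v)-Z(y)\in L_av+W_{<a}\quad\text{almost surely}.
\]
\end{lemma}
\begin{proof}
We start with an observation. Let $y_1,y_2,y_3\ge0$ be identically distributed, with $y_1+y_2\ge2y_3$ and $\lambda\PP(y_1>\lambda)\to0$ as $\lambda\to\infty$. The nonnegative variable
\[
\min(y_1,2\lambda)+\min(y_2,2\lambda)-2\min(y_3,\lambda)
\]
has expectation at most $2\lambda\PP(y_1>\lambda)$. By Fatou's lemma,
\begin{equation}\label{eq:equal}
y_1+y_2=2y_3\quad\text{almost surely}.
\end{equation}

Fix an eigenvalue $b\ge a$ of $Y$. Choose a basis $(v_i)$ of $V_a$ with $(X-a)v_i\in\operatorname{span}\{v_{i'}:i'<i\}$. Choose a basis $(\ell_k)$ of the functionals that factor through $\pi_b$, with $\ell_k(Y-b)\in\operatorname{span}\{\ell_{k'}:k'<k\}$. Put $c_{ki}=\ell_kZ(v_i)$. We prove by induction on $i+k$ that, for all $y$ and $t$,
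\begin{equation}\label{eq:slope}
\ell_k\big(Z(y+tv_i)-Z(y)\big)=tc_{ki}\quad\text{almost surely},
\end{equation}
and that $c_{ki}=0$ if $b>a$.

Let $\mathbf c(Z)$ be the vector of all $c_{k'i'}$ with $k'\le k$, $i'\le i$ and $(k',i')\ne(k,i)$. By the induction hypothesis, $\mathbf c$ is unchanged by the shifts in (Z1), and it vanishes if $b>a$. If $b=a$, then $\mathbf c(Z^s)$ is a polynomial in $\ln s$, so it equals $\mathbf c(Z)$ by Remark \ref{rem:poly}. Consequently (Z1), (Z2) and regularity at $a$ survive conditioning on any event of positive probability determined by $\mathbf c$.

Put $\zeta(t)=\ell_kZ(tv_i)$. Fix $t>0$ and $s=2^{1/a}$, and consider
\[
\eta_1=\zeta(t),\qquad\eta_2=\zeta(2t)-\zeta(t),\qquad\eta_3=\ell_kZ^s(tv_i).
\]
Expanding $s^Xv_i$ and $\ell_ks^{-Y}$ and using the induction hypothesis, we find
\[
\eta_1+\eta_2=2^{b/a}\eta_3+t\Lambda(\mathbf c)
\]
for a linear form $\Lambda$. Countably many events determined by $\mathbf c$, on each of which $\mathbf c$ is bounded and $\Lambda(\mathbf c)$ has a fixed sign, cover the probability space. Condition on one of them. The $\eta_m$ are identically distributed. If $\rho(Z(tv_i))\le R$ with $R\ge1$, then $|\ell_kR^{-Y}Z(tv_i)|\lesssim1$, and hence $|\eta_1|\lesssim R^b$ because $\mathbf c$ is bounded. Thus $\PP(|\eta_1|>\lambda)=o(\lambda^{-a/b})$.

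If $b>a$, apply \eqref{eq:equal} to $y_m=|\eta_m|^{a/b}$. Strict subadditivity forces $\eta_1\eta_2=0$. Hence $\PP(\eta_3\ne0)=2\PP(\eta_1\ne0)$, and so $\eta_1=0$.

If $b=a$, we may assume $\eta_1+\eta_2\ge2\eta_3$, changing all signs if necessary. For rational $z$, the variables $y_m=(\eta_m-z)_+$ satisfy
\[
y_1+y_2\ge(\eta_1+\eta_2-2z)_+\ge2y_3.
\]
By \eqref{eq:equal}, no such $z$ lies strictly between $\eta_1$ and $\eta_2$. So $\eta_1=\eta_2$, and this also holds without the conditioning. Now (Z1) and continuity in probability give $\zeta(t)=t\zeta(1)$ for all $t$. By (Z1), the left side of \eqref{eq:slope} has the form $tc(y)$. Finally,
\[
t\,(c(y)-c(0))=\ell_k\big(Z(y+tv_i)-Z(tv_i)\big)-\ell_kZ(y)
\]
is bounded in probability as $t\to\infty$. Hence $c(y)=c(0)$, and the induction is complete.

Let $L_a$ have the matrix $(c_{ki})$ obtained for $b=a$, with $L_a=0$ if $W_a=\{0\}$. It intertwines $X$ and $Y$ by (Z2) and Remark \ref{rem:poly}.
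\end{proof}

\begin{lemma}\label{lem:similar}
Suppose that $\Phi$ and $\Phi^{-1}$ have tangent fields that are regular at every $a\le\sigma$. Then $X|_{V_{\le\sigma}}$ and $Y|_{W_{\le\sigma}}$ are similar.
\end{lemma}
\begin{proof}
Fix $a\le\sigma$. By Lemma \ref{lem:linear}, for each $v\in V_{\le a}$ the value $Z(v)$ lies almost surely in the random $Y$-invariant subspace $W'=W_{<a}+L_aV_a$. For $0<\epsilon<1$, put
\[
H_\epsilon=(V_{\le a}\cap\BB)+\epsilon^X(V_{>a}\cap\BB),\qquad K_\epsilon=(W'\cap\BB_R)+\BB_{\epsilon R}.
\]
By (Z1) and (Z3) we can fix $R$, independently of $\epsilon$, so that $\PP(Z(h)\in K_\epsilon)\ge1/2$ for all $h\in H_\epsilon$. Projecting onto $\R^{d'}/W'$ shows that $|K_\epsilon|\lesssim\epsilon^{1-\tr Y|_{W'}}$. By (Z4),
\[
\epsilon^{1-\tr X|_{V_{\le a}}}\asymp|H_\epsilon|\le2\,\EE|Z^{-1}(K_\epsilon)|\lesssim\EE\,\epsilon^{1-\tr Y|_{W'}}.
\]
The last exponent takes only finitely many values. Letting $\epsilon\to0$, we see that with positive probability
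\[
\tr X|_{V_{\le a}}\le\tr Y|_{W_{<a}}+a\operatorname{rank}L_a\le\tr Y|_{W_{\le a}}.
\]
The same argument for $\Phi^{-1}$ shows that the outer terms are equal, for every $a\le\sigma$. Hence $\dim V_a=\dim W_a$, and $L_a$ is invertible with positive probability. Any invertible value of $L_a$ conjugates $X|_{V_a}$ to $Y|_{W_a}$.
\end{proof}

For $p\le1$ the threshold is $\alpha$, which the exponent $\kappa=\alpha p$ does not exceed. In this range we use higher differences instead of tail estimates.

\begin{lemma}\label{lem:smallp}
If $\Phi$ has property (W), then $X|_{V_{\le\alpha}}$ and $Y|_{W_{\le\alpha}}$ are similar.
\end{lemma}
\begin{proof}
Let $b\le\alpha$, and let $\ell\ne0$ be a real functional factoring through $\pi_b$. Fix $h\in\R^d$, and take $N$ as in Lemma \ref{lem:basic}(c) for $V=\R^d$. For any choice of signs, the function
\[
M(y)=\sum_{j=0}^n\pm3^{-j\alpha}\exp\big(i\ell(3^{jY}y)\big)
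\]
satisfies $\|M\|_{B^\alpha_{\infty,q}}\lesssim n^{1/q}$. Apply \eqref{eq:mult} with $g=1$ on a large ball, and then Lemma \ref{lem:basic}(c). It follows that $r^{-\alpha}\|\Delta^N_{r^Xh}(M\circ\Phi)\|_{L^p(G)}$, as a function of $u$, is bounded in $L^q([0,n],du/n)$. Hence the random variable $r^{-\alpha}\Delta^N_{r^Xh}(M\circ\Phi)(x)$ is bounded in probability, uniformly in $n$ and the signs. It has the form $\sum\pm z_j$, with $|z_j|=D(Z_n,3^{u-j})$, where
\[
D(Z,R)=R^\alpha\big|\Delta_h^N[\exp(i\ell(R^{-Y}Z))](0)\big|.
\]

For independent random signs, the Paley--Zygmund inequality gives $|\sum\pm z_j|^2\ge\frac12\sum|z_j|^2$ with probability at least $1/12$. So $\sum|z_j|^2$ is bounded in probability as well. If $u\ge m$, each interval $[3^k,3^{k+1})$ with $0\le k<m$ contains one of the numbers $3^{u-j}$. Passing to the tangent field, we find that
\[
\sum_{k=0}^{m-1}\ \min_{3^k\le R\le3^{k+1}}D(Z,R)^2
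\]
is bounded in probability, uniformly in $m$. Therefore $\liminf_{R\to\infty}D(Z,R)=0$ almost surely. On the other hand, Taylor's formula gives
\[
R^{b-\alpha}D(Z,R)=\big|\ell\big(R^bR^{-Y}\Delta_h^NZ(0)\big)\big|+o(1).
\]
The main term is the modulus of a polynomial in $\ln R$, which must then vanish identically. Thus $\Delta_h^N\pi_bZ(0)=0$ almost surely.

By (Z1), $k\mapsto\pi_bZ(kh)$ is a polynomial on $\Z$ with identically distributed increments. So it is linear, by Remark \ref{rem:poly}. Using (Z1) again, we have $\Delta_h^2\pi_bZ(y)=0$ almost surely, for all $y$ and $h$. This is Jensen's functional equation. With continuity in probability, it yields a random linear map $L$ such that $\pi_bZ(h)=Lh$ almost surely for each $h$.

By (Z2) and Remark \ref{rem:poly}, $LX=YL$. By Fubini's theorem and (Z4), $L$ maps onto $W_b$. Hence $L$ maps $V_b$ onto $W_b$. The same argument for $\Phi^{-1}$ gives $\dim V_b=\dim W_b$, so $L|_{V_b}$ is a similarity.
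\end{proof}

\section{The limiting cases}\label{sec:limit}

Two cases remain: an eigenvalue $a=\alpha p$ with $1<p<\infty$, and the spaces $B^0_{\infty,q}$. In both we show that magnifications of $\Phi$ cannot develop arbitrarily large jumps.

Given a Besov quasi-norm $\|\cdot\|$, call $E\subset\R^d$ a {\bf multiplier set} if $\|\one_Eg\|\lesssim\|g\|$ for all $g\in C_c^\infty$. Invariance of sets is understood modulo null sets. Fix $\chi\in C_c^\infty(\R^{d'})$ with $0\le\chi\le1$ and $\chi=1$ on $\BB$.

\begin{lemma}\label{lem:compact}
Let $\Psi_n:\R^d\to\R^{d'}$ be measurable. Assume that
\begin{enumerate}
\item[(i)] $\{e^{i\xi\cdot\Psi_n}:|\xi|\le1,\ n\in\mathbb N\}$ is precompact in $L^2_{\rm loc}$;
\item[(ii)] there is a constant $C$ such that, for all $g\in C_c^\infty$,
\[
\limsup_{R\to\infty}\ \limsup_{n\to\infty}\ \sup_z\|\chi(R^{-Y}(\Psi_n-z))\,g\|\le C\|g\|.
\]
\end{enumerate}
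Then there is a subsequence with the following property. Whenever translation by $v$ leaves all multiplier sets invariant, $\Delta_v\Psi_n(y)$ is bounded along this subsequence for almost every $y$.
\end{lemma}
\begin{proof}
By (i) and \eqref{eq:avg}, for bounded $K$,
\begin{equation}\label{eq:equi}
\lim_{k\to0}\ \sup_n\int_K\min(1,|\Delta_k\Psi_n|)^2=0.
\end{equation}
By the Kolmogorov--Riesz theorem we may therefore assume that, for every $R\in\mathbb N$, the functions $\chi(R^{-Y}(\Psi_n(y)-\Psi_n(z)))$ converge almost everywhere to some $m_R(y,z)$. Consider a point where all these limits exist. Either $\Psi_n(y)-\Psi_n(z)$ tends to infinity and all $m_R$ vanish, or it stays bounded and $m_R=1$ for large $R$. Let $E$ be the set of pairs of the second kind.

By (ii) and the Fatou property, almost every section $\{y:(y,z)\in E\}$ is a multiplier set. So $\one_E(y+v,z)=\one_E(y,z)$ almost everywhere. Let $K$ be a bounded set of points $y$ for which $\{z:(y,z)\in E\}$ is null. For almost every $k$, the integral in \eqref{eq:equi} tends to $|K|$ as $n\to\infty$. Hence $|K|=0$. So for almost every $y$ there is a $z$ with $(y,z)\in E$ and $(y+v,z)\in E$, which proves the lemma.
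\end{proof}

\begin{lemma}\label{lem:sets}
Let $1<p<\infty$ and $a=\alpha p>0$. Every multiplier set of $B^\alpha_{p,q}(A)$ is invariant under translations by $V_a$.
\end{lemma}
\begin{proof}
Suppose that $E$ is a counterexample. Using a flag of $X$-invariant subspaces, we find an $X$-invariant $V'\subset V_a$ and a vector $v\in V_a$ with $r^Xv\in r^av+V'$, such that $E$ is invariant under $V'$ but not under $\R v$. Write points as $(x',t,x'')\in V'\oplus\R v\oplus V''$, and take $\one_E$ independent of $x'$.

Since $a>\alpha$, Lemma \ref{lem:basic}(c) applies to $V_a$ with $N=1$. It gives $\int_K|\Delta_{tv}\one_E|\le C_Kt$ for bounded $K$ and $0<t\le1$. Thus $\partial_t\one_E$ is a nonzero locally finite measure. On almost every line in direction $v$, the function $\one_E$ therefore has locally finitely many jumps, and on a set of lines of positive measure it has at least one. Passing to the complement of $E$ if necessary, we find an open interval $I$ with rational endpoints and a bounded set $F\subset V''$ of positive measure such that
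\[
\one_E(x',t,x'')=\one_{\{t>\tau(x'')\}}\qquad(t\in I,\ x''\in F)
\]
almost everywhere, for a measurable $\tau:F\to I$. We may assume that $\tau$ stays away from the ends of $I$. Let $\mu$ be the law of $(x',\tau(x''),x'')$, where $(x',x'')$ is uniform in $(V'\cap\BB)\times F$. Zero-dimensional factors carry counting measure.

Put $h_j=3^{-jX}v$ and $H_ju(x)=\int_0^1\Delta_{h_j}u(x-sh_j)\,ds$. If $x$ has law $\mu$ and $s$ is uniform in $[0,1]$, then $x-sh_j$ has a density of size $O(3^{ja})$. By H\"older's inequality,
\begin{equation}\label{eq:trace}
\Big|\int H_ju\,d\mu\Big|\lesssim3^{j\alpha}\|\Delta_{h_j}u\|_p\lesssim\|u\|_{B^\alpha_{p,q}}.
\end{equation}
Take $\phi\in C_c^\infty$ equal to one near the support of $\mu$, and let $f=\one_E\phi$. Then $\int H_jf\,d\mu=1$ for large $j$. Since $\|f-S_{j+k}f\|_p\lesssim3^{-(j+k)\alpha}$, we can use \eqref{eq:trace} to fix $k$ and $j_0$ with $\operatorname{Re}\int H_jS_{j+k}f\,d\mu\ge1/2$ for $j>j_0$. The smooth functions
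\[
g_n=\sum_{j=j_0+1}^{j_0+n}H_jS_{j+k}f
\]
thus satisfy $|\int g_n\,d\mu|\ge n/2$. The $j$th summand lies in $\Sigma_{j+k}$ and has $L^p$-norm $\lesssim\|\Delta_{h_j}f\|_p$. By Lemma \ref{lem:basic}(a) and (c), the $g_n$ are bounded in $B^\alpha_{p,q}$, and hence so are the functions $\one_E\phi g_n$. But $\int H_j(\one_E\phi g_n)\,d\mu\to\int g_n\,d\mu$ as $j\to\infty$. For large $n$ this contradicts \eqref{eq:trace}.
\end{proof}

\begin{lemma}\label{lem:endpoint}
If $\Phi$ has property (W) and $1<p<\infty$, then $\Phi$ has a tangent field that is regular at every $a\le\alpha p$.
\end{lemma}
\begin{proof}
Only $a=\alpha p$ needs an argument. Write $\|\cdot\|=\|\cdot\|_{B^\alpha_{p,q}}$. We have $\|T^{-1}g\|_p^p=\int|g|^p\omega$ for some density $\omega$, which is locally integrable because $T^{-1}g\in L^p$ for $g\in C_c^\infty$. Lemma \ref{lem:basic}(b) improves \eqref{eq:mult} to
\[
\|(M\circ\Phi)g\|\lesssim\|M\|_\infty\|g\|+\|M\|_{B^\alpha_{\infty,q}}\|g\|_{L^p(\omega)}.
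\]
By the maximal theorem we can choose the set $G$ of Section \ref{sec:tangent} so that $\int_{\BB_r(x)}\omega\lesssim r$ for $x\in G$ and $r\le1$. For such $x,r$ and for $g\in C_c^\infty$, rescaling and Lemma \ref{lem:basic}(d) give
\[
\|(M\circ\Phi_{x,r})g\|\le C\|M\|_\infty\|g\|+C_g\big(r^\alpha\|M\|_\infty+\|M\|_{\dot B^\alpha_{\infty,q}}\big).
\]
It follows that Lemma \ref{lem:compact} applies to $\Psi_n=\Phi_{x_n,r_n}$ whenever $x_n\in G$ and $r_n\to0$. Indeed, (i) holds because a bounded subset of $B^\alpha_{p,q}\cap L^\infty$ with fixed compact support is precompact in $L^2$. Condition (ii) holds because $\|\chi(R^{-Y}\cdot)\|_{\dot B^\alpha_{\infty,q}}\lesssim R^{-\alpha}$.

Fix $v\in V_a$ and $0<\epsilon<1$, and write $h=r^Xv$. We claim that there is a $t_\epsilon\ge1$ such that
\[
|\{k\in\BB_{\epsilon r}:\rho(\Delta_h\Phi(x+k))>tr\}|\le\tfrac12|\BB_{\epsilon r}|\qquad(x\in G,\ t\ge t_\epsilon,\ r\le1/t).
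\]
Otherwise there is a sequence $\Psi_n$ as above, together with $t_n\to\infty$, such that $\rho(\Delta_v\Psi_n)>t_n$ on half of $\BB_\epsilon$. This contradicts Lemmas \ref{lem:compact} and \ref{lem:sets}.

Now suppose that $x\in G$ and $\rho(\Delta_h\Phi(x))>C_0tr$. Since
\[
\Delta_h\Phi(x)=\Delta_k\Phi(x)+\Delta_h\Phi(x+k)-\Delta_k\Phi(x+h),
\]
at least half of all $k\in\BB_{\epsilon r}$ satisfy $\rho(\Delta_k\Phi(x))>tr$ or $\rho(\Delta_k\Phi(x+h))>tr$. By \eqref{eq:tail} and Fubini's theorem, such points $x$ form a set of measure $\lesssim(\epsilon/t)^a$. Hence $t^a\PP(\rho(Z(v))>C_0t)\lesssim\epsilon^a$ for $t\ge t_\epsilon$, with a constant independent of $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $\Phi$ transports $B^0_{\infty,q}$ or $\dot B^0_{\infty,q}$ for some $1\le q\le\infty$, then \eqref{eq:tail} holds for every $\kappa>0$.
\end{lemma}
\begin{proof}
Write $[f]=\|f\|_{\dot B^0_{\infty,q}}$. Up to constants, this norm is dilation invariant. Since $\|S_jf\|_\infty\lesssim3^j\|f\|_1$, either hypothesis gives $[f\circ\Phi^{\pm1}]\lesssim[f]+\|f\|_1$ for $f\in L^1\cap L^2$. The same bound at low frequencies gives $[e^{i\xi\cdot y}f]\lesssim[f]+(1+|\xi|)^C\|f\|_1$. By superposition, $[Mf]\lesssim[f]+\|f\|_1$ if $M$ is a character with $|\xi|\le1$ or a translate of $\chi$. For these $M$, rescaling yields
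\begin{equation}\label{eq:zero}
[M(R^{-Y}\Phi_{x,r})\,f]\lesssim[f]+(r+R^{-1})\|f\|_1.
\end{equation}

Let $\Psi_n=\Phi_{x_n,r_n}$, with arbitrary $x_n$ and $r_n\to0$, and let $R_n\to\infty$. We claim that, along a subsequence,
\begin{equation}\label{eq:tight}
R_n^{-Y}(\Psi_n(y)-\Psi_n(z))\to0\quad\text{in measure on }\BB\times\BB.
\end{equation}
Below, $\phi\in C_c^\infty(\R^d)$ satisfies $0\le\phi\le1$ and $\phi=1$ on $\BB$.

First let $q>1$. Fix $|\xi|\le1$ and put $m_n=\exp(i\xi\cdot R_n^{-Y}\Psi_n)$. The functions $f_k=k^{-1}\sum_{j=k+1}^{2k}\phi(3^{-jX}\cdot)$ satisfy $[f_k]\lesssim k^{1/q-1}$, and they equal one on the support of $\phi$ for large $k$. If $k_n\to\infty$ slowly enough, \eqref{eq:zero} shows that $u_n=m_nf_{k_n}$ satisfies $[u_n]\to0$. With the bounded sequence $c_n=S_0u_n(0)$, we have
\[
F_n:=\phi(m_n-c_n)=\phi(u_n-S_0u_n)+\phi(S_0u_n-c_n).
\]
Test functions are multipliers of $B^0_{\infty,q}$, and all derivatives of positive order of $S_0u_n=\sum_{j\le0}P_ju_n$ are $O([u_n])$. Hence $F_n\to0$ in $B^0_{\infty,q}$. As $F_n$ is bounded in $L^1$, also $[F_n]\to0$. By \eqref{eq:zero}, $[\overline{m_n}F_n]\to0$ too. The Fatou property shows that $\phi(m_n-c_n)$ and $\phi(1-c_n\overline{m_n})$ both tend weakly to zero. So every limit point $c$ of $(c_n)$ has $|c|=1$, and $m_n\to c$ in $L^2(\BB)$ along the corresponding subsequence. Thus $m_n(y)-m_n(z)\to0$ in $L^2(\BB\times\BB)$. Integrating in $\xi$ and using \eqref{eq:avg} proves \eqref{eq:tight}.

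Now let $q=1$. An $L^2$-function with $[f]<\infty$ is continuous, so all multiplier sets for $[\cdot]$ are null or conull. It therefore suffices to verify the hypotheses of Lemma \ref{lem:compact}. Condition (ii) follows from \eqref{eq:zero}. For (i), let $m_n$ be a sequence from the set in question, with weak-$*$ limit $m$. We must show that $|m|=1$. The functions $k_n=\phi(m_n-m)$ tend weakly to zero, and $[k_n]\lesssim1$ by \eqref{eq:zero} and the Fatou property. Let $f$ be a band-limited Schwartz function. For $j\ge j_0(f)$,
\[
\|P_j(fk_n)\|_\infty\lesssim\|f\|_\infty\sum_{|i-j|\le C}\|P_ik_n\|_\infty.
\]
For $j<j_0(f)$, the left side is $O(3^j)$ and tends to zero as $n\to\infty$. Hence $\limsup[fk_n]\lesssim\|f\|_\infty$, and by \eqref{eq:zero} also $\limsup[\overline{m_n}fk_n]\lesssim\|f\|_\infty$. Taking weak limits gives
\[
[f\phi(1-|m|^2)]\lesssim\|f\|_\infty.
\]
By the Fatou property this extends to all $f\in L^\infty$. So every bounded multiple of $\phi(1-|m|^2)$ is continuous, which forces this function to vanish. As $\phi$ was arbitrary, $|m|=1$, and \eqref{eq:tight} follows.

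By \eqref{eq:tight} and Fubini's theorem, for every $\epsilon>0$ there is an $R$ with the following property. Each ball $Q$ of radius $r\le1/R$ admits a point $z_Q$ such that $\rho(\Phi-z_Q)\le Rr$ on $Q$, outside a set of measure $\epsilon|Q|$. Fix $\epsilon$ sufficiently small. Then $\rho(z_Q-z_{Q'})\lesssim r$ for nested balls of comparable radii, because their good sets intersect. For $Q_k=\BB_{3^{-k}r}(x)$ this gives $|r^{-Y}(z_{Q_k}-z_{Q_{k+1}})|\lesssim\|3^{-kY}\|$, which is summable. By Lebesgue's differentiation theorem, $z_{Q_k}\to\Phi(x)$ for $x$ outside a fixed null set. So $\rho(\Phi(x)-z_{\BB_r(x)})\lesssim r$. Comparing two such balls with a common larger one, we obtain $\rho(\Phi(x)-\Phi(y))\lesssim\rho(x-y)$ for all sufficiently close $x,y$ outside this null set. This implies \eqref{eq:tail}.
\end{proof}

\section{Characterizing equivalence up to changes of variables}\label{sec:main}

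\begin{theorem}\label{thm:main}
Let $A$ and $B$ be expansive matrices on $\R^d$ and $\R^{d'}$, with generators $X$ and $Y$. Let $\alpha\in\R$ and $0<p,q\le\infty$, and define $\sigma$ by \eqref{eq:sigma}. The following are equivalent:
\begin{enumerate}
\item[(a)] Some volume preserving change of variables transports $B^\alpha_{p,q}$.
\item[(b)] Some volume preserving change of variables transports $\dot B^\alpha_{p,q}$.
\item[(c)] $X$ and $Y$ have the same Jordan blocks, counted with multiplicity, for all eigenvalues $\le\sigma$.
\end{enumerate}
If $\alpha>(1/p-1)_+$, these statements are also equivalent to:
\begin{enumerate}
\item[(d)] For some change of variables $\Phi$ and some measurable function $w$, the operator $f\mapsto w\cdot(f\circ\Phi)$ maps $B^\alpha_{p,q}(B)$ onto $B^\alpha_{p,q}(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:suff}, (c) implies (a) and (b).

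Let $\alpha>\alpha_p$. Each of (a) and (b) implies (d), by Lemma \ref{lem:reduce}(a). Assume (d). For $p\le1$, (c) is Lemma \ref{lem:smallp}. For $1<p<\infty$ it follows from Lemmas \ref{lem:endpoint} and \ref{lem:similar}. For $p=\infty$, Lemma \ref{lem:tail} provides $\kappa=2$, which exceeds all eigenvalues, so Lemma \ref{lem:similar} applies again.

Now assume (a) or (b), with $\alpha\le\alpha_p$. If $\alpha<\alpha_p$, Lemma \ref{lem:reduce}(b) leads to the parameters $(\alpha_p-\alpha,p',q')$. They belong to the case just treated and have the same threshold. If $\alpha=0$ and $1<p<\infty$, condition (c) is vacuous. In the remaining cases, at most two applications of Lemma \ref{lem:reduce}(b) lead to parameters $(0,\infty,\tilde q)$ with $\tilde q\ge1$. Then Lemma \ref{lem:zero}, applied to $\Phi$ and $\Phi^{-1}$, and Lemma \ref{lem:similar} show that $X$ and $Y$ are similar.
\end{proof}

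In particular, once $\sigma$ reaches the largest eigenvalue of $X$, a measurable equivalence of one pair of spaces forces $d=d'$ and a linear equivalence of the entire scales. This is because both generators have trace one.

For the entire scales we can also identify the maps. Let $\mathcal L$ be the vector space of all linear maps $L:\R^d\to\R^{d'}$ with $\sup_{0<r\le1}\|r^{-Y}Lr^X\|<\infty$. Inspection of the blocks shows that $L\in\mathcal L$ if and only if, for every $a$,
\[
LV_a\subset W_{\le a}\qquad\text{and}\qquad\pi_aLX=Y\pi_aL\ \text{ on }V_a.
\]

\begin{theorem}\label{thm:scale}
Let $\Phi$ be a volume preserving change of variables.
\begin{enumerate}
\item[(a)] $\Phi$ transports all inhomogeneous Besov spaces if and only if it agrees almost everywhere with a smooth diffeomorphism whose derivatives of each positive order are bounded, and which satisfies $D\Phi(x)\in\mathcal L$ for all $x$.
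\item[(b)] $\Phi$ transports all homogeneous Besov spaces if and only if $\Phi(x)=Lx+c$ almost everywhere, with $LX=YL$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\Phi$ transports either scale. Use \eqref{eq:mult} with $p=q=\infty$ and $g=1$, and rescale. For every $\alpha>0$, this shows that the functions $\exp(i\xi\cdot\Phi_{x,r})$ are bounded in $B^\alpha_{\infty,\infty}$, uniformly in $|\xi|\le1$, $x$ and $r\le1$. In case (b) this holds for all $r>0$, since then all $\Phi_{x,r}$ transport $\dot B^\alpha_{\infty,\infty}$ with uniform constants. So these functions have uniformly bounded derivatives of each order. By \eqref{eq:avg}, $\Phi$ has a Lipschitz representative. Taking local logarithms, we see that it is smooth, and that the derivatives of $\Phi_{x,r}$ of each positive order are uniformly bounded. The same is true of $\Phi^{-1}$. The formula
\begin{equation}\label{eq:deriv}
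D\Phi_{x,r}(y)=r^{-Y}D\Phi(x+r^Xy)\,r^X
\end{equation}
now gives the condition in (a). In case (b), boundedness for all $r>0$ gives $D\Phi\,X=YD\Phi$. So \eqref{eq:deriv} equals $D\Phi(x+r^Xy)$. Its derivative in $y$ stays bounded as $r\to\infty$, and hence $D^2\Phi=0$.

Sufficiency in (b) is immediate. Assume the condition in (a). All partial derivatives of $D\Phi$ are bounded and take values in $\mathcal L$. By \eqref{eq:deriv}, the maps $\Phi_{x,r}$ with $r\le1$ have uniformly bounded derivatives of each positive order. So do their inverses, because the Jacobians are $\pm1$. Let $u=P_jf$, where $i,j\ge0$ and $P_0$ is read as $S_0$. We claim that for every $K$,
\[
|P_i(u\circ\Phi)(x)|\lesssim3^{-K|i-j|}u^*(\Phi(x)).
\]
For $i\ge j$, the chain rule and \eqref{eq:peetre} bound all derivatives of $y\mapsto(u\circ\Phi)(x+3^{-jX}y)$ by multiples of $u^*(\Phi(x))(1+|y|)^{N_0}$. The vanishing moments of the kernel of $P_i$ supply the decay when $i>j$. For $i<j$, put $r=3^{-i}$, and let $3^i\psi(3^{iX}\cdot)$ be that kernel. Then
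\[
P_i(u\circ\Phi)(x)=\int\psi\big(-\Phi_{x,r}^{-1}(z)\big)\,u\big(\Phi(x)+r^Yz\big)\,dz.
\]
The first factor ranges over a bounded subset of $\mathcal S$. Only its pieces under $P_k$ with $|k-(j-i)|\le C$ contribute. These decay faster than any power of $3^{-k}$ in every Schwartz seminorm, which proves the claim. By \eqref{eq:peetre}, the claim implies \eqref{eq:ad} for all parameters. The same argument applies to $\Phi^{-1}$.
\end{proof}

For the identity map, (b) says that $X=Y$. Part (a) says that, for every $a$, the spaces $V_{\le a}$ and $W_{\le a}$ coincide and the two generators induce the same map on $V_{\le a}/V_{<a}$. These are the criteria of \cite{CF}, where the second is stated for the transposed matrices.

\begin{remark}
Here are three instances of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] The generator of $2I_d$ is $I_d/d$. For $d>d'$, the isotropic spaces on $\R^d$ and $\R^{d'}$ are therefore equivalent exactly when $\sigma<1/d$. For example, the Sobolev space $H^s(\R^2)$ arises from $H^{s/2}(\R)$ by a volume preserving change of variables if and only if $|s|<1/2$.
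\item[(b)] The spaces induced by $2I_2$ and $\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$ are equivalent exactly when $\sigma<1/2$.
\item[(c)] The matrices $\operatorname{diag}(2,8,8)$ and $\operatorname{diag}(2,4,16)$ have the generators $\frac17\operatorname{diag}(1,3,3)$ and $\frac17\operatorname{diag}(1,2,4)$. Their spaces are equivalent exactly when $\sigma<2/7$.
\end{enumerate}
\end{remark}

\begin{remark}
Necessity in Theorem \ref{thm:main} applies in particular to homeomorphisms that are changes of variables. The maps constructed in Section \ref{sec:digits}, however, are in general discontinuous. We have not determined whether homeomorphisms suffice when $d=d'$ and (c) holds.
\end{remark}

\begin{remark}
Condition (c) can be checked without computing a matrix logarithm:
\begin{itemize}
\item List the complex Jordan blocks of $A$.
\item Record a block of size $m$ and eigenvalue $\lambda$ as the pair $(a,m)$, where $a=\ln|\lambda|/\ln|\det A|$. These pairs describe the Jordan blocks of $X$.
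\item Delete the pairs with $a>\sigma$, and do the same for $B$.
\end{itemize}
The two Besov spaces are equivalent under a change of variables precisely when the remaining lists agree up to order.
\end{remark}

\end{document}
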